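# Classification of simple unital Jordan superalgebras in characteristic 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground field is algebraically closed of characteristic 2. We classify, up to isotopy, the finite-dimensional simple unital quadratic Jordan superalgebras of rank at least 3. They are the hermitian superalgebras, the superizations of the Albert algebra, a 10-dimensional superalgebra of Kac type, and a new series built from commutative algebras with a derivation. This series contains exceptional superalgebras of arbitrarily large dimension.

In the remaining ranks, 1 and 2, we prove that the classification problem is wild. It is wild even for superalgebras whose even part is simple.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $p$, and $p=2$ outside §1.1, so we write no signs. "Graded" means $\mathbb Z/2$-graded. Jordan superalgebras are unital and finite-dimensional.

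### 1.1. On classification of simple Jordan superalgebras

*For $p=0$*, the classification is due to Kac [Kac] and was completed by Kantor [Kan]. For recent results in arbitrary dimension, see [SZ].

*For $p>2$*, Racine and Zelmanov [RZ] treated the case of semisimple even part, and Martínez and Zelmanov [MZ] treated the other case. The series that appear in [MZ], the Kantor doubles and the Cheng–Kac superalgebras, have rank at most 2.

*For $p=2$*, one needs the quadratic Jordan superalgebras of King [Ki2] and Neher [N]. Kac's superalgebra $K_{10}$ was studied over arbitrary rings in [Ki1, Mc]. Neher coordinatized the superpairs covered by a grid, and the relevant alternative and composition superalgebras are classified in [Sh, EO]. A grid consists of even elements, so these results do not describe how idempotents can be linked through the odd part alone. We know of no classification for $p=2$, even with semisimple even part.

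For Lie superalgebras, the case $p=2$ was reduced in [BLLS] to that of Lie algebras: each simple Lie superalgebra comes from a simple Lie algebra by a grading or by queerification. We use the technique of [BLLS] of forgetting parity to obtain an ordinary graded Lie algebra. The examples in §§3.1–3.2 are Jordan counterparts of these two constructions.

### 1.2. Summary of our results

The *rank* of $J$ is the largest number of nonzero pairwise orthogonal even idempotents in an isotope of $J$.

In §2, we show that a simple Jordan superalgebra with three orthogonal idempotents is determined by an ordinary Lie algebra with a Peirce decomposition.

In §3, we construct the examples, including the new series $\mathfrak V$.

In §4, we prove the main Theorem 4.8: **a simple Jordan superalgebra of rank $\ge3$ is isotopic to a hermitian one, to one of Albert type, to $K_{10}$, or to a member of the series $\mathfrak V$.** Nothing else is assumed about the even part.

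In §5, we prove Theorem 5.2: **in each of the ranks 1 and 2, the classification of simple Jordan superalgebras contains that of pairs of matrices up to simultaneous similarity.** So the bound on the rank in Theorem 4.8 cannot be lowered.

We do not determine the isotopies between members of $\mathfrak V$, and we do not treat non-unital superalgebras; see §6.

## 2. Jordan superalgebras and their Lie algebras for $p=2$

### 2.1. Definitions

We follow [Ki2, N]. Let $J=J_{\bar0}\oplus J_{\bar1}$ carry an even element $1$, an even trilinear product
$$\{x,y,z\}=U_{x,z}y=V_{x,y}z$$
alternating in $x,z$, and a quadratic map $x\mapsto U_x$ from $J_{\bar0}$ to $\operatorname{End}(J)_{\bar0}$ whose polarization is $U_{x,z}$. For odd $x$ there is no operator $U_x$.

Let $G$ be the Grassmann algebra on countably many generators. The operations extend to the envelope $\hat J=J_{\bar0}\otimes G_{\bar0}\oplus J_{\bar1}\otimes G_{\bar1}$, with $U_{x\otimes\xi}=0$ for odd $x$. We call $J$ a *Jordan superalgebra* if $\hat J$ satisfies
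$$U_1=\mathrm{id},\qquad U_xV_{y,x}=V_{x,y}U_x,\qquad U_{U_xy}=U_xU_yU_x. \tag{1}$$
The linearizations of (1) then hold too, since $k$ is infinite.

An *outer ideal* is a graded subspace $I$ stable under all $V_{x,y}$, $U_{x,y}$ and $U_x$. It is an *ideal* if also $U_{I_{\bar0}}J\subset I$. For an invertible even $g$, the *isotope* $J^{(g)}$ has operators $U_xU_g$ and unit $g^{-1}$. It has the same ideals as $J$.

Since $G$ is commutative, a graded quadratic Jordan algebra becomes a Jordan superalgebra when we forget $U_x$ for odd $x$. In particular, a graded associative algebra $R$ gives the superalgebra $R^+$ with $U_xy=xyx$. A superalgebra that embeds in no $R^+$ is *exceptional*.

### 2.2. Forgetting parity

Put $x^2=U_x1$ for even $x$, and $x\circ y=V_xy=\{x,1,y\}$. A multihomogeneous identity of quadratic Jordan algebras holds in $J$ whenever its variables of degree $>1$ are even. For the identities and Peirce rules used below, see [J, L]. In particular,
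$$\begin{gathered}V_{x,y}U_z+U_zV_{y,x}=U_{\{x,y,z\},z},\qquad V_{x,y}=V_xV_y+U_{x,y},\\ U_{x\circ y}+U_{U_xy,y}=U_xU_y+U_yU_x+V_xU_yV_x.\end{gathered}\tag{2}$$
The first identity with $y=1$ says that $V_x$ is a derivation. Hence $(J,\circ)$ is an ordinary graded Lie algebra. Square brackets will denote commutators of operators.

### 2.3. Peirce decompositions

For an even idempotent $e$, write $J=A\oplus N\oplus B$, where $A=U_eJ$ and $B=U_{1+e}J$. Let $a,a'\in A$, $b\in B$ and $x,y,z\in N$. Put $ax=a\circ x$ and $bx=b\circ x$, and split $x\circ y=T(x,y)+T'(x,y)\in A\oplus B$.

**(P1)** The actions of $A$ and $B$ on $N$ are unital homomorphisms into $\operatorname{End}(N)^+$, and they commute.

**(P2)** We have
$$\{a,a',x\}=aa'x,\quad \{a,x,b\}=abx,\quad \{a,x,y\}=T(ax,y),\quad \{x,a,y\}=T'(ax,y),$$
$$\{x,y,z\}=T(x,y)z+T(z,y)x+T'(x,z)y.$$
For even $x$, we also have $U_xA\subset B$ and $U_xy=T(x,y)x+(U_xe)y$.

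The *mirror images* of these rules, obtained by interchanging $(A,T)$ and $(B,T')$, hold as well. All other products of Peirce components vanish, except those inside $A$ or $B$.

**2.3.1. Lemma.** *If $J$ is simple and $e\ne0,1$, then $A$ and $B$ act faithfully on $N$.*

*Proof.* Let $I$ be the sum of the two kernels. For $a\in I\cap A$, even $x\in N$ and any $y\in N$,
$$y\circ U_xa=\{x,a,x\circ y\}+U_x(ay)=0.$$
Together with (P1), (P2) and their mirror images, this shows that $I$ is an ideal. If $I=J$, then $N=0$ and $A$ is a proper nonzero ideal. So $I=0$. ∎

Now let $1=e_1+e_2+e_3$ be a sum of orthogonal even idempotents, and let $J=\bigoplus_{i\le j}J_{ij}$. We write $x_i$ for the component of $x$ in $J_{ii}$. Call this decomposition *faithful* if $A$ acts faithfully on $N$ for each $e=e_i+e_j$.

**2.3.2. Lemma.** *Let $J$ and $\tilde J$ have such decompositions, the second one faithful. Let $\psi:J\to\tilde J$ be an even Lie homomorphism such that $\psi(e_i)=\tilde e_i$ and $\psi(J_{ij})\subset\tilde J_{ij}$, with equality for $i\neq j$. Then $\psi$ is a homomorphism of Jordan superalgebras.*

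*Proof.* A product of Peirce components that involves at most two indices is determined by its action on $N$. By (P1), this action is expressed through $\circ$. A nonzero product that involves all three indices has, for a suitable $e=e_i+e_j$, the form $\{a,a',x\}$ or $\{a,x,y\}$. By (P2), it is expressed through $\circ$ and the Peirce projections. ∎

The same formulas show the following. If an ordinary Jordan algebra has a faithful decomposition, then any grading of its Lie algebra with graded $J_{ij}$ and even $e_i$ is a grading of the Jordan algebra.

## 3. Examples of simple Jordan superalgebras of rank at least 3

A *graded field* is a graded commutative algebra whose nonzero homogeneous elements are invertible. The finite-dimensional ones are $k$ and $k[\theta]$, where $\theta$ is odd and $\theta^2=1$.

### 3.1. Hermitian superalgebras

Let $R$ be a graded associative algebra with an even involution $*$ and with no proper nonzero graded $*$-ideals. Let $H(R)$ be the superalgebra of symmetric elements, and let $\operatorname{Tr}=\{r+r^*\mid r\in R\}$. We call a subsuperalgebra $J$ *hermitian* if $1\in J$ and $\operatorname{Tr}\subset J\subset H(R)$.

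Let $\mathrm{Sym}_n$ and $\mathrm{Alt}_n$ denote the spaces of symmetric and alternating matrices.

**3.1.1. Proposition.** *Up to isotopy, the simple hermitian superalgebras of rank $\ge3$ are the members of rank $\ge 3$ of the following list.*

1. *$M_{m|n}(k)^+$ and $M_n(k[\theta])^+$.*
2. *The matrices $\begin{pmatrix}X&Z\\Z^t&X'\end{pmatrix}$ with even diagonal blocks of sizes $m,n\neq1$ and an arbitrary odd block $Z$. Each diagonal block ranges over $\mathrm{Sym}$, or over $\mathrm{Alt}$ (in even size), or over $\{X\in\mathrm{Sym}_2\mid X_{11}=0\}$.*
3. *The same block matrices with $Z\in M_n(k)$ even and $X,X'$ odd. Each of $X,X'$ ranges over $\mathrm{Sym}_n$ or $\mathrm{Alt}_n$.*
4. *$S\oplus S'\theta$ with $S,S'\in\{\mathrm{Sym}_n,\mathrm{Alt}_n\}$, where $n$ is even if $S=\mathrm{Alt}_n$.*

*In items 2–4, $U_xy=xgygx$, where $g^{-1}$ is an invertible matrix from the even part.*

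*Proof.* By graded Wedderburn theory, there are two cases. Either $*$ interchanges two graded-simple factors, which gives item 1. Or $R$ is a matrix algebra over $k$ or $k[\theta]$, and $*$ is adjoint to a homogeneous symmetric form.

In the second case, identify $H(R)$ with $\mathrm{Sym}$ and $\operatorname{Tr}$ with $\mathrm{Alt}$. Then $J$ is determined by its space of diagonals. On this space $U_x$ acts by the matrix $xg$ with squared entries. For $m\ge2$, the algebra generated by $\mathrm{Alt}_m\,g$ contains $1$, and for $m\ge3$ it is $M_m(k)$. For an odd form, the matrices $\operatorname{diag}(Z,Z^t)$ generate $M_n(k)\times M_n(k)$. This leaves items 2–4, because an even diagonal block of size 1 gives a homomorphism $J\to k$.

Conversely, let $J$ be on the list and have three nonzero orthogonal even idempotents with sum $1$. Put $R_{ij}=e_iRe_j$. Then $R_{ij}R_{jl}=R_{il}$, so the decomposition of $H(R)$ is faithful. Hence a nonzero ideal $I$ meets some $J_{ij}\cong R_{ij}$ with $i\ne j$.

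For distinct indices, we have $I_{ij}R_{jl}\subset I_{il}$ and $I_{ij}^*=I_{ji}$. So the $I_{ij}$ are the components of a graded $*$-ideal of $R$, and $I_{ij}=R_{ij}$. Thus $I\supset\operatorname{Tr}$. In each item, $J=\operatorname{Tr}+U_{\operatorname{Tr}_{\bar0}}J$, so $I=J$. ∎

### 3.2. Superalgebras of Albert type

Let $\mathbb A=H_3(\mathbb O)$ be the Albert algebra. The superalgebras *of Albert type* are $\mathbb A\otimes k[\theta]$ and $\mathbb A$ with any grading in which the three diagonal idempotents are even.

They are simple. A nonzero ideal meets some $J_{ij}$ with $i\ne j$. It then contains $e_i$ and $e_j$, because the polar form of the octonion norm is nondegenerate. So it contains $J_{il}$, and therefore $e_l$ too.

### 3.3. A construction with purely odd $N$

Let $N$ be a vector space. Let $A,B\subset\operatorname{End}(N)^+$ be unital Jordan subalgebras that commute with each other. Let $T:N\times N\to A$ and $T':N\times N\to B$ be alternating bilinear maps. Put $J_{\bar0}=A\oplus B$ and $J_{\bar1}=N$, and define the products by (P2).

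**3.3.1. Lemma.** *Suppose that the following identities and their mirror images hold:*

- **(E1)** $T(ax,ay)=aT(x,y)a$ and $T'(ax,x)=0$;
- **(E2)** $\sum_{\rm cyc}(T+T')(x,y)z=0$;
- **(E3)** $\{ax,y,z\}=T(ay,z)x+aT(x,y)z+aT'(x,z)y$;
- **(E4)** $T'(x,\{y,z,w\})=T'(T'(x,y)z,w)+T'(T(x,z)y,w)+T'(T'(x,w)z,y)$.

*Then $J$ is a Jordan superalgebra.*

*Proof.* By (E2), the formula for $\{x,y,z\}$ agrees with its mirror image. We prove (1) for $x$ in the even part and then move $x$ by automorphisms.

*Step 1.* For $a\in A$, the operator $g=U_{a+1_B}$ satisfies $\{gp,q,gr\}=g\{p,gq,r\}$, and $U_{gp}=gU_pg$ for even $p$. This is immediate if at most one argument is odd. For two odd arguments it is (E1). For three, it is
$$\{ax,y,az\}=aT'(x,ay)z+aT'(z,ay)x+aT(x,z)ay=a\{x,ay,z\}.$$
Since $U_{a+b}=U_{a+1_B}U_{1_A+b}$, the last identity of (1) holds for $x=a+b$.

The second identity of (1), applied to $z$, is immediate unless $y$ and $z$ are both odd. In that case it reads
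$$aT(by,z)a+bT'(ay,z)b=T(ay,abz)+T'(by,abz),$$
which follows from (E1). So (1) holds for all $x\in J_{\bar0}\otimes G_{\bar0}$ and $y\in\hat J$.

Next, expand $b\{y,bx,z\}=\{by,x,bz\}$ by the mirror image of (E3). Invertible elements span $B$, so we may cancel $b$ and get
$$\{y,bx,z\}=T(by,z)x+T'(x,y)bz+T'(x,z)by. \tag{3}$$

*Step 2.* Fix $x\in N$. Define $E_x(a+y+b)=ax+T'(x,y)$, and let $F_x$ be its mirror image. We claim that
$$E_x\{p,q,r\}=\{E_xp,q,r\}+\{p,F_xq,r\}+\{p,q,E_xr\},$$
and that $E_xU_p=U_{E_xp,p}+U_pF_x$ for even $p$.

The quadratic claim is trivial for $p\in B$. For $p=a$, it amounts to $(U_aa')x=aa'ax$ and (E1). Apart from its linearizations, the cases with nonzero terms are the following.

| $(p,q,r)$ | The claim follows from |
|---|---|
| $(a,a',y)$, $(a,b,y)$, $(a,y,b)$ | $T'(ax,y)=T'(x,ay)$ and $[A,B]=0$ |
| $(a,b,b')$ | $[A,B]=0$ |
| $(a,y,z)$ | (E3) |
| $(y,b,z)$ | (3) |
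| $(y,z,w)$ | (E4) |
| $(y,b,b')$ | $T'(b'bx,y)+T'(x,b'by)=b'b\,T'(x,y)+T'(x,y)\,bb'$ |

For the last row, use two linearizations of the mirror image of (E1). Apply $T'(b'x,y)+T'(x,b'y)=[b',T'(x,y)]$ to the pairs $(bx,y)$ and $(x,by)$. Then add $T'(bx,b'y)+T'(b'x,by)=bT'(x,y)b'+b'T'(x,y)b$.

The mirror image of the claim also holds. So for each odd monomial $\xi\in G$, the pair $(1+\xi E_x,\,1+\xi F_x)$ is an automorphism of the pair $(\hat J,\hat J)$ with the operations $U$.

*Step 3.* Take $a+n+b\in\hat J$ with $a$ invertible, and write $a^{-1}n=\sum x_i\otimes\xi_i$ with monomials $\xi_i$. The product of the operators $1+\xi_iE_{x_i}$ sends $a+n+b$ into $J_{\bar0}\otimes G_{\bar0}$. So (1) holds for $x=a+n+b$. For arbitrary $a$, replace $a$ by $a+\lambda1_A$ and use that (1) is polynomial in $\lambda\in k$. ∎

### 3.4. The series $\mathfrak V$ and the superalgebra $K_{10}$

Let $O$ be a unital commutative associative algebra with a derivation $\partial\ne0$ and with no proper nonzero $\partial$-stable ideals. For example, take the algebra of divided powers in one indeterminate, of any dimension $2^n\ge2$, with the standard derivation. Then $\ker\partial=k$, so $f^2\in k$ for all $f\in O$, and $O$ is local.

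Fix $\gamma\in O$ and put $\varphi=\partial+\gamma$. Choose subspaces
$$k+\varphi(O)\subset C\subset O,\qquad k+\partial(O)\subset Y\subset O.$$
Let $N=O\otimes k^2$ with the $O$-valued form $(x|y)=x_1y_2+x_2y_1$, and let $E_{12},E_{21}$ be the matrix units. Define $\mathfrak V(O,\partial,\gamma;C,Y)$ by the data
$$A=C\oplus kE_{12}\oplus kE_{21},\qquad B=Y,\qquad T(x,y)=\varphi(x|y),\qquad T'(x,y)=\partial(x|y).$$

Next, let $\omega$ be the symplectic form on $k^2$. Define $K_{10}$ by the data
$$N=k^2\otimes k^2,\qquad A=\mathfrak{sl}_2\otimes1+1\otimes\mathfrak{sl}_2,\qquad B=k,\qquad T=T'=\omega\otimes\omega.$$
Here $\dim A=5$ and $N$ is its spin module, as in Kac's superalgebra, whence the name.

**3.4.1. Theorem.** *These data define simple Jordan superalgebras of rank 3.*

*Proof.* Consider $\mathfrak V$. We use the identities
$$\sum_{\rm cyc}(x|y)z=0,\qquad \sum_{\rm cyc}\partial(fg)h=0\quad\text{for }f,g,h\in O.$$
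The first gives (E2) and
$$\{x,y,z\}=\sum_{\rm cyc}\partial(x|y)\,z+\gamma\,(x|z)\,y.$$
For $a\in A$, we have $\det a=a^2\in k$ and $(ax|x)\in k$. For $b\in B$, we have $b^2\in k$ and $(bx|x)=0$. This gives (E1) and its mirror image.

In (E3) and its mirror image, the terms with $\partial$ add up to
$$\sum_{\rm cyc}\bigl(\partial(ax|y)\,z+\partial(x|y)\,az\bigr).$$
For $a\in O$, this equals $\partial(a)\sum_{\rm cyc}(x|y)z=0$. For $a=E_{12}$ or $E_{21}$, each coordinate is a sum of expressions $\sum_{\rm cyc}\partial(fg)h$. The terms with $\gamma$ in (E3) add up to $\gamma$ times $(x|y)az+(y|az)x+(az|x)y=0$. In the mirror image they cancel directly.

The sum of the two sides of (E4) is $\partial$ applied to
$$\partial\bigl((x|y)(z|w)+(x|z)(y|w)+(x|w)(y|z)\bigr)=\partial(0)=0.$$
For the mirror image, it is $\varphi$ applied to the same expression.

For $O=k[s]/(s^2)$, $\partial=d/ds$ and $\gamma=0$, we get $T=T'=\omega\otimes\omega$. So for $K_{10}$ we only need (E1), which is clear, and (E3) for $a\in\mathfrak{sl}_2\otimes1$. The latter follows from the case $a\in1\otimes\mathfrak{sl}_2$ by interchanging the tensor factors.

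In all cases $A$ is the Jordan algebra of a quadratic form and $B$ is local, so the rank is at most 3. Pass to the isotope by $g=E_{12}+E_{21}+1_B$. It has orthogonal idempotents $E_{12}$, $E_{21}$, $1_B$. For $\mathfrak V$, its Peirce spaces are
$$J_{11}\cong J_{22}\cong k,\qquad J_{12}=C,\qquad J_{33}=Y,\qquad J_{13}\cong J_{23}\cong O.$$
Here $C$ and $Y$ act by multiplication. The product $J_{13}\times J_{23}\to J_{12}$ is $\varphi(xy)$. The product $J_{i3}\times J_{i3}\to J_{ii}\oplus J_{33}$ is $(0,\partial(xy))$. For $K_{10}$ the description is the same, with $O=k[s]/(s^2)$, $\gamma=0$, $Y=k$ and $J_{12}=\mathfrak{sl}_2$.

A nonzero ideal $I$ meets $J_{13}$. A subspace of $O$ that is stable under $\varphi$ and under multiplications is $0$ or $O$. So for $0\ne x\in I\cap J_{13}$, we have $\varphi(xO)\ne0$. Thus $\varphi\bigl((I\cap J_{13})O\bigr)O$ is a nonzero ideal of $O$ contained in $I\cap J_{13}$. It is therefore $\varphi$-stable, and $I\supset J_{13}$.

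Both $\varphi(O)\subset I\cap J_{12}$ and $\partial(O)\subset I\cap J_{33}$ generate the unit ideal of $O$, so they contain invertible elements. Applying the operators $U$ of these elements, we get $1\in I$. ∎

## 4. The examples of §3 exhaust the simple superalgebras of rank at least 3

In this section, $J$ is simple of rank $n\ge3$.

**4.1. Lemma.** *Some isotope of $J$ has nonzero orthogonal even idempotents with $e_1+e_2+e_3=1$, and an even element $u\in J_{12}$ with $u^2=e_1+e_2$.*

*Proof.* Pass to an isotope with $n$ orthogonal idempotents $f_1,\dots,f_n$. Their sum is $1$, and each $(J_{ii})_{\bar0}$ has rank 1. By the structure theory of finite-dimensional Jordan algebras [J, L], it is the sum of $kf_i$ and a nil ideal. Let $\lambda_i:J\to k$ read off the coefficient of $f_i$.

Suppose that $\lambda_i(U_xb)\ne0$ for some even $x\in J_{ij}$ and $b\in J_{jj}$, where $i\ne j$. We may take $b$ invertible in $J_{jj}$. Pass to the isotope by $(U_xb)^{-1}+b+\sum_{l\ne i,j}f_l$. There $(x^2)_i$ is the unit of $J_{ii}$. So $(x^2)_j$ is a nonzero idempotent, and hence is the unit of $J_{jj}$. Take $u=x$.

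Suppose now that there is no such pair $x,b$. Then $\lambda_i(x\circ y)=0$ for even $x,y\in J_{ij}$, and $\lambda_i:J_{\bar0}\to k$ is a homomorphism. By (2), if $I$ is an outer ideal, then so is $I+U_{I_{\bar0}}J$. Hence an outer ideal contained in $\ker\lambda_i$ generates a proper ideal, and must be zero.

For $e=1+f_j$, the space $\bigl(T(N,N)+U_{N_{\bar0}}B\bigr)\oplus N\oplus B$ is an outer ideal. This follows from $U_aT(x,y)=T(ax,ay)$, from $U_aU_xb=U_{ax}b$, and from their linearizations. Therefore, for all $i\ne j$, there are odd $x,y\in J_{ij}$ with $\lambda_i(x\circ y)\ne0$.

Choose odd $x,\tilde x\in J_{13}$ with $(x\circ\tilde x)_3$ invertible. By the Jacobi identity, each odd $y\in J_{23}$ equals $x\circ c+\tilde x\circ\tilde c$ for some even $c,\tilde c\in J_{12}$. For odd $\tilde y\in J_{23}$,
$$\lambda_2\bigl((x\circ c)\circ\tilde y\bigr)=\lambda_2\bigl(c\circ(x\circ\tilde y)\bigr)=0,$$
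and likewise for the second summand. So $\lambda_2(y\circ\tilde y)=0$ for all odd $y,\tilde y\in J_{23}$, a contradiction. ∎

### 4.2. Coordinates

We use $u$ to turn Peirce spaces into spaces of operators, as is done in [MN] for ordinary Jordan systems.

Put $M=J_{13}$ and $C=J_{12}$. The automorphism $U_{u+e_3}$ has order 2 and interchanges the indices 1 and 2. Denote it by $x\mapsto x'=u\circ x$ on $M$, and by $c\mapsto\bar c$ on $C$. Put
$$cx=c\circ x'\in M,\qquad \langle x,y\rangle=x\circ y'\in C.$$
Then $c\circ x=(\bar cx)'$ and $\overline{\langle x,y\rangle}=\langle y,x\rangle$.

By Lemma 2.3.1, $J_{11}$ and $J_{33}$ act faithfully on $M$, and $c$ is determined by the pair of operators $(c,\bar c)$. The operators from $J_{33}$ commute with $C$. For $z\in J_{11}$, the element $z\circ c$ gives the pair $(zc,\bar cz)$. In particular, $u$ acts as $1$, and $J_{11}\subset C$ as operators.

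The formulas below are equalities in $M$ or in $\operatorname{End}(M)$. Let $c,d\in C$, $x,y,w\in M$, $z\in J_{11}$ and $h\in J_{33}$. Put $t(c,d)=(c\circ d)_1$ and $t(x,y)=(x\circ y)_1$. Then
$$t(c,d)=c\bar d+d\bar c, \tag{4}$$
$$(y\circ w)_3\,x=\langle x,y\rangle w+\langle x,w\rangle y, \tag{5}$$
$$c\,t(x,y)=\langle cx,y\rangle+\langle cy,x\rangle, \tag{6}$$
$$t(cy,x)=t(c,\langle x,y\rangle), \tag{7}$$
$$\langle zx,y\rangle=z\langle x,y\rangle,\qquad \langle x,zy\rangle=\langle x,y\rangle z,\qquad\langle hx,y\rangle=\langle x,hy\rangle. \tag{8}$$
These are the Jacobi identities for the triples $(c,d,x)$, $(y,w,x')$, $(x,y,\bar c)$, $(c,x,y')$, and $(z,x,y')$ or $(h,x,y')$, with the bar applied where needed. We write $t(c)=t(c,u)=c+\bar c$.

For even $c\in C$ and even $m\in M$, rule (P1) gives
$$c\bar c\in J_{11},\quad U_mh=\langle m,hm\rangle,\quad (U_mz)x=\langle x,m\rangle zm,\quad\langle m,cm\rangle=\langle m,m\rangle\bar c. \tag{9}$$
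For the last three formulas, take $e=e_1+e_3$ and act on $u$, $x'$ and $\bar c$, respectively.

By Lemma 2.3.2, these operators and the pairing $\langle\,,\rangle$ determine $J$.

Let $\mathcal C$ be the span of all $\langle x,y\rangle$. Define the *associator*
$$\alpha_c(x,y)=\langle cx,y\rangle+c\langle x,y\rangle=\langle x,cy\rangle+\langle x,y\rangle\bar c. \tag{10}$$
The first expression is symmetric in $x,y$ by (6), and it equals the second by (7). By (5) and (9),
$$\alpha_c(x,y)w\ \text{ is symmetric in }x,y,w,\qquad \alpha_c(m,m)=0\ \text{ for even }m. \tag{11}$$

**4.3. Lemma.** *Let $P\subset M$ be a graded subspace, stable under $C$ and $J_{33}$, such that $\langle P,M\rangle M+\langle M,P\rangle M\subset P$. Then $P=0$ or $P=M$.*

*Proof.* Take $e=e_1+e_2$ and $\tilde P=P\oplus P'\subset N$. Let $I_A$ and $I_B$ consist of the elements of $A$ and $B$ that map $N$ into $\tilde P$. By (P1), they are ideals of $A$ and $B$.

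By (5) and (6), $T(\tilde P,N)\subset I_A$ and $T'(\tilde P,N)\subset I_B$. By (9), for even $m\in M$, the elements $U_mh$ and $U_mz$ lie in $I_A+I_B$ whenever $m\in P$, or $h\in I_B$, or $z\in I_A$, as the case may be. The same holds for $m'$. Now (P2) shows that $I_A\oplus\tilde P\oplus I_B$ is an ideal of $J$. ∎

**4.4. Lemma.** *If $\alpha=0$, then $J$ is hermitian.*

*Proof.* Let $E\subset\operatorname{End}(M)\times\operatorname{End}(M)^{\rm op}$ be the algebra generated by the pairs $(c,\bar c)$, with the exchange involution. Then $C\subset E$. By (10), $\langle\,,\rangle$ is a hermitian form on the left $E$-module $M$, and $\mathcal C$ is a $*$-ideal of $E$.

We have $\mathcal C\neq0$. Otherwise, by (5) and (9), the sum of all Peirce spaces except $J_{33}$ would be an ideal.

Let $I$ be a nonzero graded $*$-ideal of $E$. Then $IM\ne0$, so $IM=M$ by Lemma 4.3. Hence $I$ is not nilpotent, and $I\supset\langle IM,M\rangle=\mathcal C$. So $E$ is graded semisimple and has a smallest nonzero graded $*$-ideal. Therefore $E=\mathcal C=C$ has no proper nonzero graded $*$-ideals. By Lemma 4.3, the form has zero radical.

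Let $W=Ew_1\perp Ew_2\perp M$, where the $w_i$ are even and $\langle w_i,w_i\rangle=1$. Let $R=\operatorname{End}_E(W)$ with the adjoint involution. By Morita theory, $R$ is as in §3.1. Define $\psi:J\to H(R)$ by the following rules, where unlisted summands of $W$ go to zero:
$$\psi(z):w_1\mapsto zw_1,\qquad \psi(U_uz):w_2\mapsto zw_2,\qquad \psi(h):m\mapsto hm,$$
$$\psi(c):w_1\mapsto cw_2,\ \ w_2\mapsto\bar cw_1,$$
$$\psi(x):w_1\mapsto x,\ \ m\mapsto\langle m,x\rangle w_1,\qquad\psi(x'):w_2\mapsto x,\ \ m\mapsto\langle m,x\rangle w_2.$$
By (4)–(8), $\psi$ is an injective Lie homomorphism. It is onto each off-diagonal Peirce space. By Lemma 2.3.2, it is a Jordan homomorphism. Its image contains $\operatorname{Tr}$, since $R_{ii}=R_{ij}R_{ji}$. ∎

**4.5. Lemma.** *If $\alpha\ne0$, then $F=J_{11}$ is a graded field of operators that commute with $C$.*

*Proof.* Let $Z\subset\operatorname{End}(M)$ be the algebra generated by $J_{11}$. For $z\in J_{11}$, we have $[c,z]=t(zc)+t(c)z$. So $[C,Z]\subset Z$. Call a graded ideal $I$ of $Z$ *stable* if $[C,I]\subset I$.

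*Step 1: $Z$ is commutative and has no proper nonzero stable ideals.* Let $I$ be a stable ideal containing $[Z,Z]$. Then $I$ is closed under reversing words in $J_{11}$. So, by (8), Lemma 4.3 applies to $IM$.

For $z\in J_{11}$, we have $\alpha_c(zx,y)=z\alpha_c(x,y)$ and $\alpha_c(x,zy)=\alpha_c(x,y)z$. Since $\alpha_c$ is symmetric, its values commute with $Z$ and are annihilated by $[Z,Z]$. Expanding $\langle cy,dx\rangle$ in two ways by (10), we get
$$c\,\alpha_d(x,y)+\alpha_c(x,y)\bar d=\alpha_c(dx,y)+\alpha_d(x,cy).$$
Hence the annihilator $I\subset Z$ of all values of $\alpha$ is stable. The equality $IM=M$ would force $\alpha=0$, so $I=0$. Thus $Z$ is commutative. For any stable ideal $I\neq0$, we now have $IM=M$, so $I=Z$ by Nakayama's lemma.

Idempotents of $Z$ are even and are killed by derivations, so $Z$ is local. Consequently, any set of homogeneous elements that generates a nonzero stable ideal contains an invertible element.

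*Step 2: a formula for $\alpha$ if $[C,Z]\neq0$.* In this case $[c,z]$ is invertible for some homogeneous $c\in C$ and $z\in Z$. Multiplying $c$ by an element of $Z$, we arrange $[c,z]=1$.

For $d\in C$, formula (4) gives
$$\bar d+c[d,z]=[c\bar d,z]=t(c,zd)+z\,t(c,d)\in Z.$$
So $C=Z+Zc$ as a space of operators, and therefore $\alpha_c\ne0$.

Put $\sigma(x,y)=[\langle x,y\rangle,z]$. This is a symmetric $Z$-bilinear form with values in $Z$. Taking the commutator of both expressions (10) with $z$, we obtain
$$\langle x,y\rangle=c\,\sigma(x,y)+\sigma(cx,y)=\sigma(x,y)\bar c+\sigma(x,cy).$$
So the values of $\sigma$ span a nonzero stable ideal, and $\sigma(x,y)$ is invertible for some homogeneous $x,y$. Substituting in (10), we get
$$\alpha_c(x,y)=\sigma(c^2x,y)+c^2\sigma(x,y). \tag{12}$$
It follows that $c^2$ commutes with $Z$ and that $c^2\notin Z$.

*Step 3: the contradiction.* Suppose that $c$ is even, or that $Z$ has an odd invertible element. Then (9) gives $c\bar c=c^2+c\,t(c)\in Z$. Taking the commutator with $z$, we get $t(c)=0$. So $c^2\in Z$, which is false.

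Hence $c$ and $z$ are odd, and $Z$ has no odd invertible elements. A nonzero homogeneous element of $Z$ that commutes with $c$ generates a stable ideal, so it is invertible. Thus the kernel of $\operatorname{ad}c$ on $Z$ is $k$. Since $(\operatorname{ad}c)^2Z=0$, we get $Z=k\oplus kz$ with $z^2=0$.

Let $\beta=\sigma\bmod z$, an odd symmetric form with values in $k$. Choose homogeneous $x,y$ with $\beta(x,y)=1$. By (12) and symmetry, $\lambda:=\beta(c^2x,y)=\beta(c^2y,x)$.

Let $w$ have the parity of $x$. Then $\beta(x,w)=\beta(c^2x,w)=0$. So the equality $\alpha_c(x,y)w=\alpha_c(x,w)y$ gives $(c^2+\lambda)w\in zM$. Interchanging $x$ and $y$, we get the same for $w$ of the other parity. Thus $z(c^2+\lambda)=0$. Taking the commutator with $c$, we get $c^2=\lambda\in Z$, which is false.

So $[C,Z]=0$. Every graded ideal of $Z$ is then stable, so $Z$ is $k$ or $k[\theta]$, and $J_{11}=Z$. ∎

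When $\alpha\ne0$, the map $C\to\operatorname{End}(M)$ is injective. Indeed, if a homogeneous $c$ acts as zero, then $\bar c=t(c)\in F$, and $\mathcal C\bar c=0$ by (10). So $\bar c=0$.

**4.6. Lemma.** *If $\alpha\ne0$ and $t(M,M)\ne0$, then $J$ is of Albert type.*

*Proof.* Both forms $t$ are alternating and $F$-bilinear. By (7), $t(cx,y)=t(x,\bar cy)$. Let $M^\perp$ and $C^\perp$ be the radicals. By (7), $\langle M^\perp,M\rangle+\langle M,M^\perp\rangle\subset C^\perp$ and $C^\perp M\subset M^\perp$. So Lemma 4.3 gives $M^\perp=0$, and then $C^\perp=0$. Let $2r$ be the rank of the free $F$-module $C$.

*Step 1: $c\bar c\in F$ for all $c\in C$.* By (4) and (9), we only have to consider $F=k$ and odd $c\ne0$. Then $\bar c=c$, and $c^2$ commutes with $C$.

Since $c$ is a nonzero odd operator, $M_{\bar0}\ne0$. On $M_{\bar0}$, the form $t$ is the polarization of $\langle x,x\rangle\in k$. So there is an even $x$ with $\langle x,x\rangle=1$. By (11), $\langle dx,x\rangle=d$ for all $d\in C$. By (9), the element $f=U_xe_1\in J_{33}$ acts by $w\mapsto\langle w,x\rangle x$. It is a projection onto $Cx\cong C$ that commutes with $C$.

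Put $\nu=\langle c^2x,x\rangle\in C_{\bar0}$, so that $c^2x=\nu x$. For $w\in\ker f$,
$$(\nu+c^2)w=\alpha_c(cx,x)w=\alpha_c(w,x)cx=0.$$
It therefore suffices to prove that $\nu\in k$.

The operators $V_d$ make $Cx\oplus(Cx)'$ a module of dimension $4r$ over the $r$-th Weyl algebra. The simple modules of this algebra have dimension $2^r$, so $r\in\{1,2,4\}$. If $r=4$, the module is simple, and the central operator $V_c^2$ is a scalar. Otherwise $\dim C_{\bar0}=\dim C_{\bar1}=2$. Then $t(\nu)=t(cx,cx)=0$ forces $\nu\in k$.

*Step 2: the Clifford module.* We adapt the Clifford-module proof of Hurwitz's theorem. By Step 1, $q(c)=c\bar c$ is a nondegenerate quadratic form. Choose a hyperbolic basis $p_{\pm1},\dots,p_{\pm r}$. If $F=k$, we ignore parity. If $F=k[\theta]$, we make all choices in the even parts.

The space $N=J_{13}\oplus J_{23}$ is a module over the Clifford algebra of $q$. Extend $t$ to $N$ by $t(x',y')=t(x,y)$ and $t(x,y')=0$. Then every $V_c$ is self-adjoint.

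Decompose $N$ into weight spaces $N_\mu$, where $\mu\in\{\pm\}^r$ and $\mu_i=\pm$ means that $p_{\pm i}$ kills $N_\mu$. The operator $p_{-\mu_ii}$ maps $N_\mu$ bijectively onto the weight space with the $i$-th sign changed, and it interchanges $J_{13}$ and $J_{23}$. The form $t$ pairs $N_\mu$ with $N_{-\mu}$.

Let $x\in J_{13}$ be a basis vector of weight $\mu$, and let $y\in J_{23}$ be a weight vector. By (7), $x\circ y=0$ unless the weight of $y$ agrees with $\mu$ in exactly one place $i$. For that weight, the products $x\circ y$ fill $Fp_{\mu_ii}$.

Let $0\ne w\in J_{23}$ have a weight $\kappa$ that differs from $\mu$ in at least two places, one of them $i$. Choose a weight vector $y$ with $x\circ y=p_{\mu_ii}$. In the Jacobi identity
$$(x\circ y)\circ w+(x\circ w)\circ y=(y\circ w)_3\,x,$$
the first term is nonzero and has weight different from $\mu$. The right side has weight $\mu$. Hence
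$$(x\circ w)\circ y=(x\circ y)\circ w\ne0, \tag{13}$$
and $\kappa$ differs from $\mu$ in exactly $r-1$ places.

All weights at odd distance from $\mu$ occur in $J_{23}$, so $r\in\{1,2,4\}$. For $r=2,4$, no weight at distance 2 from $\mu$ occurs in $J_{23}$. So $M$ is a multiple of one half-spin module $S^+$.

*Step 3: identification.* If $r\le2$, then $C$ is a composition subalgebra of $\operatorname{End}(M)$. Indeed, it is $F[c]$ for $r=1$, and it is $\operatorname{End}_F(S^+)$ for $r=2$ by dimension. Then (7) gives
$$t(d,\langle cx,y\rangle)=t(\bar cdy,x)=t(\bar cd,\langle x,y\rangle)=t(d,c\langle x,y\rangle).$$
So $\alpha=0$, contrary to the assumption.

Thus $r=4$. By (13), the weight space of $w$ embeds in a cyclic $F$-module. So $N$ is the spin module, and $t$ on $N$ is unique up to a factor from $k^\times$, which we remove by rescaling.

These data determine all Lie products of off-diagonal elements, by (4), (5) and (7). They coincide with the data of $\mathbb A\otimes F$. Finally, $J_{33}$ commutes with the Clifford algebra and contains $(M\circ M)_3=F$, so $J_{33}=F$. Apply Lemma 2.3.2 and the remark after it. ∎

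**4.7. Lemma.** *If $\alpha\ne0$ and $t(M,M)=0$, then $J$ is hermitian, or is isotopic to $K_{10}$ or to a member of $\mathfrak V$.*

*Proof.* By (7), $\mathcal C\subset C^\perp$. The subalgebra $A=J_{11}\oplus C\oplus J_{22}$ is the Jordan superalgebra of a quadratic form over $F$, and $\mathcal C$ lies in the radical of its polar form.

Suppose that $b^2=0$ for all even $b\in\mathcal C$. Then $\mathcal C$ is an ideal of $A$, and $\mathcal C\cap F=0$. So $U_mJ_{33}=0$ for even $m\in M$, by (9). Hence $\mathcal C\oplus J_{13}\oplus J_{23}\oplus J_{33}$ is a proper ideal, which is impossible.

We may therefore choose a new $u$ in $\mathcal C$. If the new associator vanishes, apply Lemma 4.4. Otherwise Lemma 4.5 still applies, and $1\in\mathcal C\subset C^\perp$. Consequently
$$\bar c=c,\qquad [C,C]\subset F,\qquad[\mathcal C,C]=0,\qquad\langle x,y\rangle=\langle y,x\rangle,\qquad\langle cx,y\rangle=\langle x,cy\rangle.$$
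For $h$ in the algebra generated by $C$, put $\alpha_h(x,y)=\langle hx,y\rangle+h\langle x,y\rangle$. By (5), $\alpha_h(x,y)w$ is symmetric in $y,w$.

We will use the following observation twice.

$(\ast)$ *Let $O\subset\operatorname{End}(W)$ be a commutative algebra, and let $\beta:W\times W\to O$ be a bilinear map such that $\beta(x,y)w$ is symmetric in $x,y,w$. Then $\beta$ is $O$-bilinear. If $\beta(x_0,y_0)$ is invertible, then $W=Oy_0$.*

Indeed, $\beta(hx,y)w=\beta(w,y)hx=h\beta(x,y)w$, and $\beta(x_0,y_0)w=\beta(x_0,w)y_0$.

*Case 1: $[C,C]\ne0$.* Choose $c,d\in C$ with $[c,d]=1$. They generate a finite-dimensional quotient of the first Weyl algebra. Such a quotient is a $2\times2$ matrix algebra over its center, and the anti-automorphism fixing $c,d$ is adjugation. Ignoring parity, we get
$$M=k^2\otimes W,\qquad\langle v\otimes w,\tilde v\otimes\tilde w\rangle=\omega(v,\tilde v)\,\beta(w,\tilde w),$$
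where $\beta$ is symmetric with values in $\mathcal C\subset\operatorname{End}(W)$.

Take $h\in M_2(k)$ and $v\in k^2$ with $\omega(hv,v)\neq0$. The symmetry of $\alpha_h$ on $v\otimes W$ shows that $(\ast)$ applies to $\beta$ and the algebra generated by $\mathcal C$. Since $1\in\mathcal C$, this algebra is $\mathcal C$ itself. Lemma 4.3, applied to $IM$ for graded ideals $I\subset\mathcal C$, shows that $\mathcal C$ is a graded field. By $(\ast)$, $M$ is free of rank 2 over $\mathcal C$, and $\langle\,,\rangle$ is a nondegenerate alternating form on it.

If $m\in M$ were even and nonzero, then (11) would give $Cm\subset\mathcal Cm$. This contradicts $[c,d]=1$. So $M$ is purely odd, and $\mathcal C=F=k$. Then $C=\mathfrak{sl}_2$ and $J_{33}=k$. These are the data of $K_{10}$.

*Case 2: $[C,C]=0$.* Let $O$ be the algebra generated by $C$. By $(\ast)$, each $\alpha_h$ is $O$-bilinear. Hence $D_{x,y}:h\mapsto\alpha_h(x,y)$ is a derivation of $O$.

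If a graded ideal $I\subset O$ is stable under all $D_{x,y}$, then $\langle IM,M\rangle\subset I$. So $I=0$ or $I=O$, by Lemma 4.3. As before, $O$ is local, and $\alpha_h(x_0,y_0)$ is invertible for some homogeneous $h,x_0,y_0$. By $(\ast)$, $M=Oy_0\cong O$.

Put $\partial=D_{y_0,y_0}$ and $\gamma=\langle y_0,y_0\rangle$. Then $\partial$ is even and takes an invertible value, and
$$D_{fy_0,gy_0}=fg\,\partial,\qquad\langle fy_0,gy_0\rangle=(\partial+\gamma)(fg).$$
By (11), $D_{m,m}=0$ for even $m$. So $y_0$ is odd, and $f^2=0$ for every odd $f\in O$. Thus $O_{\bar1}$ generates a nilpotent $\partial$-stable ideal, and $O_{\bar1}=0$. In particular, $F=k$.

Finally, $Y=J_{33}$ commutes with $O$, so $Y\subset O$. By (5), $(fy_0\circ gy_0)_3=\partial(fg)$. These are the data of $\mathfrak V(O,\partial,\gamma;C,Y)$. ∎

**4.8. Theorem.** *Let $J$ be a finite-dimensional unital Jordan superalgebra of rank $\ge3$ over an algebraically closed field of characteristic 2. Then $J$ is simple if and only if it is isotopic to one of the following:*

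1. *a hermitian superalgebra from Proposition 3.1.1;*
2. *a superalgebra of Albert type;*
3. *$K_{10}$;*
4. *$\mathfrak V(O,\partial,\gamma;C,Y)$.*

*Proof.* These superalgebras are simple by §3. The converse follows from Lemmas 4.1, 4.4, 4.6 and 4.7. ∎

**4.8.1. Remark.** If $J\subset R^+$, then $\alpha=0$. Indeed, both $\langle cx,y\rangle w$ and $c\langle x,y\rangle w$ have the component $c_{12}u_{21}x_{13}y_{31}w_{13}$ in $e_1Re_3$.

In $\mathfrak V$, we have $\alpha_c(f,g)=fg\,\partial(c)$. So $\mathfrak V$ is exceptional unless $C=k$. In particular, $C=Y=O$ gives an exceptional simple Jordan superalgebra of rank 3 and superdimension $(2^{n+1}+2\,|\,2^{n+1})$ for each $n\ge1$.

## 5. In ranks 1 and 2 the classification is wild

### 5.1. Jordan superalgebras from 3-Lie algebras

A *3-Lie algebra* is a space with an alternating trilinear product for which all operators $D_{x,y}=\{x,y,\cdot\}$ are derivations.

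**5.1.1. Lemma.** *Let $J$ be a graded 3-Lie algebra with an even element $1$. Let $U:J_{\bar0}\to\operatorname{End}(J)_{\bar0}$ be a quadratic map with polarization $D$ and with $U_1=\mathrm{id}$. Suppose that for all even $x,y$ and all $D=D_{a,b}$,*
$$[D,U_x]=D_{Dx,x},\qquad U_{U_xy}=U_xU_yU_x. \tag{14}$$
*Then $J$ is a Jordan superalgebra.*

*Proof.* The first identity of (14) passes to $\hat J$. With $D=D_{x,y}$, it gives the second identity of (1).

Fix $x,y\in\hat J$. Put $X=U_x$, $Y=U_y$ and $a*b=\{x,a,b\}$. Then $*$ is a Lie bracket, and
$$X\{a,b,c\}=\{a,b,Xc\}+(a*b)*c. \tag{15}$$
Summing cyclically, we see that $X$ is a derivation. Also $X(a*b)=(Xa)*b$. Using (15) twice, we get
$$\{Xy,Xz,c\}=X\bigl(\{y,Xz,c\}+(z*c)*y\bigr),$$
$$\{y,Xz,c\}=\{y,z,Xc\}+(y*z)*c+(y*c)*z.$$
By the Jacobi identity for $*$, it follows that $D_{Xy,Xz}=XD_{y,z}X$.

Now let $D=D_{x,z}$. Then $DX=XD=D_{x,Xz}$, and
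$$DYX+XYD=[DX,Y]+[X,D_{Dy,y}]=D_{XDy,y}+D_{XDy,y}+D_{Dy,Xy}=D_{Dy,Xy}.$$

These two formulas are the first linearizations of the last identity of (1), in $y$ and in $x$. So $U_{U_xy}+U_xU_yU_x$ does not change when we add to $x$ or $y$ a term $z\otimes\xi$, where $\xi$ is a monomial of positive degree. This reduces the identity to $x,y\in J_{\bar0}$, where it is assumed. ∎

**5.2. Theorem.** *In each of the following classes, one can assign to every pair of square matrices of equal size a simple Jordan superalgebra, so that two of these superalgebras are isomorphic if and only if the pairs are simultaneously similar:*

1. *the superalgebras of rank 1;*
2. *the superalgebras of rank 2 whose even part is a fixed simple Jordan algebra of a quadratic form.*

We prove the two parts in §5.3 and §5.4.

### 5.3. Rank 1

Let $P$ be a space of alternating forms on $W$ with zero common radical. Put $J_{\bar0}=k1\oplus P$ and $J_{\bar1}=W$. Define
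$$\{p,x,y\}=p(x,y)1,\qquad U_{\lambda1+p}=\lambda^2\,\mathrm{id}\qquad(p\in P,\ x,y\in W).$$
The triple product is extended to be alternating, and it is zero on all other triples of summands.

Lemma 5.1.1 applies trivially. Every nonzero ideal contains $1$, so $J$ is simple, and it has rank 1. Since $P=\{x\in J_{\bar0}\mid x^2=0\}$, isomorphisms of such superalgebras are the same as isomorphisms of the pairs $(W,P)$.

We encode a pair $(L_1,L_2)$ of $n\times n$ matrices by adding summands that fix a basis of $P$, a device used in [BS]. Let $\rho_0$ be the representation of the Kronecker quiver with three arrows given by
$$\begin{pmatrix}1_n\\0\end{pmatrix},\qquad\begin{pmatrix}0\\1_n\end{pmatrix},\qquad\begin{pmatrix}L_1\\L_2\end{pmatrix}.$$
Its isomorphism class is equivalent to the similarity class of the pair. Its direct summands have dimension vectors $(d,2d)$.

Add to $\rho_0$ the representations $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, $(1,1,1)$, each of dimension vector $(1,1)$, with multiplicities $1,2,3,4$. Call the sum $\rho$. Let $P$ be spanned by the three forms $\begin{pmatrix}0&\rho_i^t\\\rho_i&0\end{pmatrix}$. As maps $W\to W^*$, they form the representation $\rho\oplus\rho^t$.

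An isomorphism of two pairs $(W,P)$ identifies these representations, up to a change of basis in $P$. By the Krull–Schmidt theorem, this change of basis fixes the four chosen points of $\mathbb P^2$. So it is scalar. The summands of dimension vectors $(d,2d)$ then recover $\rho_0$. This proves part 1.

### 5.4. Rank 2 with simple even part

**5.4.1. The superalgebras.** For $p=2$, every Poisson algebra is a 3-Lie algebra under
$$\{x,y,z\}=x\{y,z\}+y\{z,x\}+z\{x,y\};$$
compare Kantor's double [Kan]. Indeed, $D_{y,z}$ is the sum of $\{yz,\cdot\}$ and multiplication by $\{y,z\}$. Multiplication by any $f$ is a derivation of the triple product, because $\sum_{\rm cyc}x\{f,yz\}=2\{f,xyz\}=0$.

Let $(V,\omega)$ be a symplectic space of dimension $2m$, and let $Q$ be a quadratic form with polar form $\omega$. The exterior algebra $\Lambda=\Lambda(V)$ is a Poisson algebra with $\{v,\tilde v\}=\omega(v,\tilde v)$. Put $\partial_v=\{v,\cdot\}$. The transvection $\tau_v\in\mathrm{Sp}(V)$ acts on $\Lambda$ as $1+v\partial_v$.

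For a vector space $H$, consider the commutative algebra $k\oplus H\oplus H^*\oplus k\sigma$. Here $h\eta=\eta(h)\sigma$ for $h\in H$ and $\eta\in H^*$, and the other products of the last three summands are zero. Its tensor product with $\Lambda$ is a Poisson algebra.

Let $E$ be an $\mathrm{Sp}(V)$-submodule of $\bigoplus_{j>0}\Lambda^{2j}\otimes H$. Put
$$\mathcal L_{\bar0}=V\oplus\Lambda\sigma,\qquad\mathcal L_{\bar1}=E\oplus(\Lambda^{\rm odd}\otimes H^*).$$
Then $\mathcal L$ is a graded 3-Lie subalgebra, stable under the operators $U_v=Q(v)+v\partial_v$. The space
$$\mathcal I=\Lambda^{<2m}\sigma\ \oplus\ \bigl\{x\in\mathcal L_{\bar1}\ \bigm|\ \{V,x,\mathcal L_{\bar1}\}\subset\Lambda^{<2m}\sigma\bigr\}$$
is an ideal of $\mathcal L$, stable under all $U_v$. Put $J(E)=\mathcal L/\mathcal I$. Its even part is $V\oplus k\mathbf1$, where $\mathbf 1$ spans $\Lambda^{2m}\sigma$.

Let $\int$ denote the top coefficient in $\Lambda$. It vanishes on Poisson brackets, so in $J(E)$
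$$\{v,x\otimes h,y\otimes\eta\}=\eta(h)\Bigl(\int(\partial_vx)\,y\Bigr)\mathbf1.$$
Hence $J(E)_{\bar1}$ is the direct sum of $E$ and a quotient of $\Lambda^{\rm odd}\otimes H^*$.

For $x=v+\lambda\mathbf1$, put $Q(x)=Q(v)+\lambda^2$ and $U_x=U_v+\lambda D_{v,\mathbf1}+\lambda^2$. Then
$$U_xy=\omega(x,y)x+Q(x)y\ \text{ for even }y,\qquad U_x=Q(x)+v\partial_v\ \text{ on the odd part}.$$

We check (14). The first identity is additive in $x$ and is clear for $x=\mathbf1$. For $x=v$, it holds separately for $D=\{f,\cdot\}$ and for multiplication by $f$, since $v^2=\partial_v^2=0$.

On the even part, the second identity is the usual one for quadratic forms. On the odd part, we may assume $Q(x)=Q(y)=1$, by homogeneity and density. Then it reads $\tau_{\tau_v\tilde v}=\tau_v\tau_{\tilde v}\tau_v$, which is true.

So $J(E)$ is a Jordan superalgebra. Its even part is the simple Jordan algebra, of rank 2, of the nondegenerate quadratic form $Q$.

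Every nonzero ideal of $J(E)$ contains $\mathbf1$. For an ideal with nonzero odd part, this follows from the definition of $\mathcal I$. Otherwise use $\{x,\tilde v,\mathbf1\}=\omega(x,\tilde v)\mathbf1$. Thus $J(E)$ is simple.

Finally, *$J(E)$ determines the $\mathrm{Sp}(V)$-module $E$.* An isomorphism preserves $\mathbf1$ and $Q$, so it induces an element $g\in\mathrm{Sp}(V)$. The operators $U_x$ with $Q(x)=1$ generate the action of $\mathrm{Sp}(V)$ on the odd part. So the isomorphism intertwines these actions up to conjugation by $g$. The module $E$ is the sum of the weight spaces whose weights have even coordinate sum.

**5.4.2. Encoding five subspaces.** Let $X$ be a vector space with subspaces $X_1,\dots,X_5$ whose intersection is zero. For a pair $(L_1,L_2)$, take $X=k^n\oplus k^n$ with its two summands and the graphs of $1_n$, $L_1$, $L_2$. Two such systems are isomorphic if and only if the pairs are similar.

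Put $r_i=4^{i-1}$ and $m=\sum_{i=1}^5 2r_i=682$. Let $H=\bigoplus_i X/X_i$, and embed $X$ diagonally in $H$. The Pfaffian $\mathrm{Pf}:\Lambda^{2r}\to k$ gives an invariant surjection
$$\pi:\bigoplus_i\Lambda^{2r_i}\otimes X/X_i\longrightarrow H.$$
Put $E=\pi^{-1}(X)$. Isomorphic systems give isomorphic superalgebras $J(E)$. It remains to recover the system from the module $E$.

Let $\mathbb T$ be the diagonal torus of $\mathrm{Sp}(V)$, and let $S_m$ permute the hyperbolic planes. The space $(\Lambda^{2r})^{\mathbb T}$ is the permutation module on the $r$-subsets of $\{1,\dots,m\}$, and $\mathrm{Pf}$ restricts to the sum of coefficients. So $\mathrm{Pf}$ spans the space of invariant functionals on $\Lambda^{2r}$.

The group $\mathrm{Sp}(V)$ is perfect, so its trivial module has no self-extensions. Hence every invariant functional on $\ker\mathrm{Pf}$ extends to $\Lambda^{2r}$ and is zero. Therefore $\pi:E\to X$ is the projection onto the coinvariants of $E$.

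Fix $j$. Choose a 2-subgroup $\Gamma_j\subset S_m$ with one orbit of size $2r_j$ and two orbits of size $r_i$ for each $i\ne j$. It fixes an $r_i$-subset for each $i\neq j$. It fixes no $r_j$-subset, since $\sum_{i<j}2r_i<r_j$ and all other orbits are larger than $r_j$.

Thus all orbits of $\Gamma_j$ on $r_j$-subsets have even size. So $\mathrm{Pf}$ vanishes on $(\Lambda^{2r_i})^{\mathbb T\Gamma_j}$ exactly when $i=j$. Hence
$$\pi\bigl(E^{\mathbb T\Gamma_j}\bigr)=X_j.$$
This recovers the system and completes the proof of Theorem 5.2. ∎

## 6. Related open problems

1) Determine the isotopy classes in the series $\mathfrak V$. Identify the simple Lie superalgebras that the Tits–Kantor–Koecher construction attaches to its members, and the simple Lie algebras behind them in the sense of [BLLS].

2) In the examples of §5, the line spanned by the unit is an outer ideal. Describe the Jordan superalgebras of rank at most 2 that have no proper nonzero outer ideals.

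3) Extend Theorem 4.8 to non-unital superalgebras, to arbitrary fields of characteristic 2, and to infinite dimension.
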